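\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[subsection]

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title{Words, transitive actions, and a short proof\\ of the Bors--Shalev theorem on nonsolvable length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a nontrivial word in $d$ variables, and let $G$ be a finite group in which $w$ takes some value on at least $\rho|G|^d$ tuples, where $\rho>0$. Bors and Shalev proved that if $w$ is almost very strongly multiplicity-bounding, then the nonsolvable length of $G$ is bounded in terms of $w$ and $\rho$. We give a short proof whose only non-elementary input is the solvability of the outer automorphism groups of finite simple groups. The proof needs no hypothesis on $w$, so it also establishes the conjecture of Larsen that motivated their theorem. It shows more generally that in a transitive permutation group of large nonsolvable length, a random value of $w$ is unlikely to send one given point to another.
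\end{abstract}

\section{Introduction}\label{sec1}

Since the work of Hall and Higman \cite{HH56} on the Restricted Burnside Problem, a standard way to exploit an identity in a finite group has been to bound the length of a suitable normal series. One such length is the \emph{nonsolvable length} $\lambda(G)$ of Khukhro and Shumyatsky \cite{KS15}. It is the least number of nonsolvable factors in a normal series of $G$ in which every factor is solvable or a direct product of nonabelian simple groups.

This paper concerns identities that hold only with positive probability. A \emph{word} is an element $w$ of a free group $\F(X_1,\ldots,X_d)$. For a finite group $G$ and $x\in G$, put $p_{w,G}(x):=\Prob(w(\vec g)=x)$, where $\vec g\in G^d$ is uniformly random.

\begin{definition}[\cite{BS21}]\label{mainDef}
Let $w$ be a nontrivial word.
\begin{enumerate}
\item The word $w$ is \emph{nonsolvable-length-bounding} (\emph{NLB}) if for each $\rho\in(0,1]$ there is a number $f_w(\rho)$ such that $\lambda(G)\leq f_w(\rho)$ for all finite groups $G$ with $\max_{x\in G}p_{w,G}(x)\geq\rho$.
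\item A \emph{proper variation} of $w$ is a word that involves more variables than $w$ and arises from $w$ by attaching a second index to every occurrence of a variable.
\item The word $w$ is \emph{almost very strongly multiplicity-bounding} (\emph{almost VSMB}) if, for every nonabelian finite simple group $S$, no proper variation of $w$ is constant on a Cartesian product of cosets of $S$ in $\Aut(S)$.
\end{enumerate}
\end{definition}

Our aim is a simple proof of the main theorem of Bors and Shalev.

\begin{theorem}[{\cite[Theorem 1.7]{BS21}}]\label{bsTheo}
Every almost VSMB word is NLB.
\end{theorem}

The proof in \cite{BS21} has three main parts. First, the orders of the nonabelian composition factors of $G$ are bounded by a theorem of Larsen and Shalev \cite{LS18}. That theorem builds on \cite{Bor17,Nik16} and treats the finite simple groups family by family, using point counts on varieties for the groups of Lie type of bounded rank. Second, a word equation is rewritten as a system of coset equations over a simple group, from which many independent equations are extracted as in \cite{Bor17a}. Third, a permutation group with many elements of small support is shown to have bounded order \cite[Theorem 3.2]{BS21}. A bound on $\lambda(G)$ then follows by Schreier's conjecture, which is a consequence of the classification of finite simple groups.

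We keep Schreier's conjecture, dispense with the first and third parts, and replace the second by one substitution in one variable. The hypothesis on $w$ then becomes unnecessary, and we obtain Larsen's conjecture \cite[Conjecture 1.2]{BS21}.

\begin{theorem}\label{larsenTheo}
Every nontrivial word is NLB.
\end{theorem}

The case $\rho=1$ is due to Fumagalli, Leinen and Puglisi \cite{FLP22}, who showed that every nontrivial identity of $G$ has length greater than $\lambda(G)$. They find a non-solution inside a carefully chosen subgroup, which does not control the proportion of solutions in $G$. We know of no earlier proof of Theorem \ref{larsenTheo} for general $\rho$. Our argument does not recover their linear bound. Nor does it recover the bound on permutation parts in \cite[Lemma 4.1.3]{BS21}, which is false for general words, as the regular wreath products $\Alt(5)\wr C_2^m$ all satisfy $X_1^{60}\equiv1$.

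The proof is short because the following stronger statement is suited to induction on the length of $w$.

\begin{theorem}\label{transTheo}
For every nontrivial word $w$ and every $\epsilon>0$ there is an integer $k$ with the following property. If $G\leq\Sym(\Omega)$ is a finite transitive group with $\lambda(G)\geq k$, then
\[
\Prob\bigl(\alpha^{w(\vec g)}=\beta\bigr)<\epsilon\qquad\text{for all }\alpha,\beta\in\Omega.
\]
\end{theorem}

The idea is to apply the induction hypothesis to the action of $G$ on the simple factors of a nonabelian chief factor. With high probability, the proper prefixes of $w$ move a given bounded set of factors off itself. The value of $w$ is then uniformly distributed in those coordinates, whatever the simple group is. The solvable normal subgroup below the chief factor is removed using two facts: an affine map has no more fixed points than its linear part, and the reciprocals of the proper prime powers have a small sum.

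Following points along the prefixes of a word is a familiar method; see Ab\'ert \cite{Ab05}. Its use in an induction over transitive actions of groups of large nonsolvable length is due to \cite[Theorem C]{FLP22}, the closest earlier result to Theorem \ref{transTheo}. The perfect normal subgroup of Lemma \ref{chiefLem}, and stabilizers that are maximal subject to not containing it, also occur in \cite[Section 4]{FLP22}. Coordinatewise analysis of a word on cosets of a product of simple groups appears in \cite{Bor17a,BS21,LS18}, and the doubled word used in Section \ref{sec2} appears in \cite[Section 4]{LS18}.

Section \ref{sec2} fixes notation, and Section \ref{sec3} contains two lemmas that do not involve words. In Section \ref{sec4} we prove two inequalities for word probabilities and deduce the three theorems.

\section{Notation and prerequisites}\label{sec2}

Apart from free groups, all groups are finite, and they act on the right. We write $G^\Delta$ for the permutation group induced by $G$ on a $G$-set $\Delta$, $H_G$ for the core of a subgroup $H$, and $\Rad(G)$ for the solvable radical. We use the following standard facts.
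\begin{enumerate}
\item[(F1)] If $K\trianglelefteq G$, then $\lambda(G/K)\leq\lambda(G)\leq\lambda(K)+\lambda(G/K)$. The nonsolvable length of a subdirect product is the maximum of those of its factors. See \cite[Section 2]{KS15}.
\item[(F2)] The socle of $G/\Rad(G)$ is a direct product of nonabelian simple groups and has trivial centralizer in $G/\Rad(G)$.
\item[(F3)] A primitive permutation group with a nontrivial solvable normal subgroup is a group of affine maps of a space $\mathbb{F}_p^e$, and the linear parts of these maps form an irreducible group.
\item[(F4)] (Schreier's conjecture.) $\Out(S)$ is solvable for every nonabelian simple group $S$.
\end{enumerate}

Let $\vec g,\vec h\in G^d$ be independent and uniformly random. For $H\leq G$ and $k\in\mathbb{Z}$, set
\begin{align*}
q_w(G,H)&:=\Prob\bigl(w(\vec g)w(\vec h)^{-1}\in H\bigr)=\sum_{Hx\in H\backslash G}\Prob\bigl(w(\vec g)\in Hx\bigr)^2,\\
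c_w(k)&:=\sup\{q_w(G,H)\mid H\leq G,\ \lambda(G/H_G)\geq k\},
\end{align*}
where the supremum is over all such pairs $(G,H)$. The function $c_w$ is nonincreasing, with values in $[0,1]$. If $G$ is transitive on $\Delta$, then taking for $H$ a point stabilizer gives
\begin{equation}\label{pointEq}
\Prob\bigl(i^{w(\vec g)}=j\bigr)\leq c_w\bigl(\lambda(G^\Delta)\bigr)^{1/2}\qquad\text{for all }i,j\in\Delta.
\end{equation}
Our goal is therefore to show that $c_w(k)\to0$ as $k\to\infty$.

We have $q_w(G,H)=q_w(G/K,H/K)$ whenever $K\trianglelefteq G$ and $K\leq H$. The distribution of $w(\vec g)$ is constant on conjugacy classes, so conjugate subgroups have the same value of $q_w$. This distribution is unchanged when variables are permuted or inverted. It is also unchanged when $w$ is replaced by a conjugate word, since each conjugacy class of $G$ keeps its probability. Hence, without changing $c_w$ or increasing the length, we may take a nontrivial word $w$ to be \emph{normalized}, by which we mean cyclically reduced with first letter $X_1$. We write $U(w)$ for the set of nonempty proper prefixes of $w$.

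\section{Permutation groups and chief factors}\label{sec3}

We first choose the chief factor on which the induction takes place.

\begin{lemma}\label{chiefLem}
Let $\lambda(G)\geq k\geq1$. Then $G$ has normal subgroups $R<N$, with $R$ solvable and $N$ perfect, such that the following hold.
\begin{enumerate}
\item $N/R=\prod_{i\in\Delta}S_i$, where the $S_i$ are nonabelian simple groups permuted transitively by $G$, and $\lambda(G^\Delta)\geq k-1$.
\item If $H\leq G$ does not contain $N$ and $n:=[HN:H]$, then $n\geq5$ and $\lambda(G/(HN)_G)\geq k-n!$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): Let $G$ act on the simple factors of the socle of $G/\Rad(G)$. By (F2) and (F4), the kernel has nonsolvable length at most $1$ (this is \cite[Lemma 2.1]{KS15}). By (F1), some orbit $\Delta$ satisfies $\lambda(G^\Delta)\geq k-1$. Let $M/\Rad(G)$ be the product of the factors in $\Delta$, let $N$ be the last term of the derived series of $M$, and let $R:=N\cap\Rad(G)$. Then $N/R$ is $G$-isomorphic to $M/\Rad(G)$.

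For (2): We have $n=[N:N\cap H]\geq5$, because $N$ is perfect and $\Sym(4)$ is solvable. The group $N/(N\cap H_G)$ is nontrivial and perfect, so $(N\cap H_G)R\neq N$. As $N/R$ is a chief factor of $G$, it follows that $[N,H_G]\leq N\cap H_G\leq R$. Thus $H_G$ acts trivially on $\Delta$, and $\lambda(G/H_G)\geq k-1$. Finally, $(HN)_G/H_G$ acts faithfully on the cosets of $H$ in $G$, with orbits of length at most $n$. It is therefore a subdirect product of groups of order at most $n!$, and so has nonsolvable length at most $n!-1$. Now apply (F1).
\end{proof}

The second lemma says that large index in a product of simple groups can be seen in a bounded number of coordinates. For $N=\prod_{i\in\Delta}S_i$ and $A\subseteq\Delta$, write $N_A:=\prod_{i\in A}S_i$, and let $\pi_A:N\to N_A$ be the projection.

\begin{lemma}\label{projLem}
Let $N=\prod_{i\in\Delta}S_i$ be a direct product of nonabelian simple groups, let $L\leq N$ have index $n$, and let $t$ be a positive integer. Then there is $A\subseteq\Delta$ with $|A|\leq2t$ and $[N_A:\pi_A(L)]\geq\min(n,t)$.
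\end{lemma}

\begin{proof}
We recall Ribet's lemma \cite{Rib75}: if $K\leq N_I$ satisfies $\pi_B(K)=N_B$ for all $B\subseteq I$ with $|B|\leq2$, then $K=N_I$. Indeed, fix $i\in I$. If two normal subgroups of $K$ project onto $S_i$, then so does their commutator, and hence their intersection. Applying this to the subgroups $K\cap\ker\pi_{\{j\}}$ for $j\in I\setminus\{i\}$ gives $S_i\leq K$.

Now put $m(A):=[N_A:\pi_A(L)]=[N:LN_{\Delta\setminus A}]$. If $m(A)<n$, then $K:=L\cap N_{\Delta\setminus A}$ is a proper subgroup of $N_{\Delta\setminus A}$. So $\pi_B(K)\neq N_B$ for some $B\subseteq\Delta\setminus A$ with $|B|\leq2$, and
\[
m(A\cup B)=m(A)\,[N_B:\pi_B(K)]>m(A).
\]
Starting from $A=\emptyset$, we reach $m(A)\geq\min(n,t)$ in at most $t$ such steps.
\end{proof}

\section{Probabilistic identities}\label{sec4}

\subsection{Products of simple groups}\label{subsec4P1}

\begin{sublemma}\label{simpleLem}
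Let $w$ be a normalized word. Let $N=\prod_{i\in\Delta}S_i$ be normal in $G$, where the $S_i$ are nonabelian simple groups permuted transitively by $G$. Let $H\leq G$ and $n:=[HN:H]$. Then for every positive integer $t$,
\[
q_w(G,H)\leq\frac{q_w(G,HN)}{\min(n,t)}+4t^2\sum_{u\in U(w)}c_u\bigl(\lambda(G^\Delta)\bigr)^{1/2}.
\]
\end{sublemma}

\begin{proof}
Choose $A$ as in Lemma \ref{projLem} for $L:=H\cap N$. Call $\vec g$ \emph{good} if $A^{u(\vec g)}\cap A=\emptyset$ for all $u\in U(w)$. By (\ref{pointEq}) and the union bound, the probability that $\vec g$ is not good is at most the last term of the asserted inequality.

Let $s\in N_A$ be uniformly random and independent of $(\vec g,\vec h)$, and put $\vec g_s:=(sg_1,g_2,\ldots,g_d)$. Then $(\vec g_s,\vec h)$ has the same distribution as $(\vec g,\vec h)$. Collecting the occurrences of $s$ on the left gives
\[
w(\vec g_s)=\nu\,w(\vec g),\qquad\text{where}\quad\nu=s\prod_r u_r(\vec g)\,s^{\pm1}\,u_r(\vec g)^{-1}\in N.
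\]
Here $r$ runs in order through the occurrences of $X_1^{\pm1}$ in $w$ after the first letter. The prefix $u_r$ ends just before that occurrence if it is $X_1$, and with that occurrence if it is $X_1^{-1}$. Since $w$ does not end in $X_1^{-1}$, every $u_r$ lies in $U(w)$. So if $\vec g$ is good, then all factors of $\nu$ after the first lie in $N_{\Delta\setminus A}$, and $\pi_A(\nu)=s$.

Fix a good $\vec g$ and any $\vec h$, and let $z:=w(\vec g)w(\vec h)^{-1}$. The condition $w(\vec g_s)w(\vec h)^{-1}\in H$ says that $\nu\in Hz^{-1}\cap N$. This set is empty unless $z\in HN$, in which case it is a coset of $L$. The condition then confines $s=\pi_A(\nu)$ to one coset of $\pi_A(L)$ in $N_A$, and so has probability at most $1/\min(n,t)$. Averaging over $\vec g$ and $\vec h$ finishes the proof.
\end{proof}

\subsection{Solvable normal subgroups}\label{subsec4P2}

Let $Q:=\{8,9,16,25,27,\ldots\}$ be the set of prime powers $p^e>4$ with $e\geq2$. Then
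\begin{equation}\label{sumEq}
\sum_{n\in Q}\frac1n\leq\sum_{m\geq2}\sum_{e\geq2}\frac1{m^e}-\frac14=\sum_{m\geq2}\frac1{m(m-1)}-\frac14=\frac34.
\end{equation}

\begin{sublemma}\label{affineLem}
Let $R\leq N$ be normal subgroups of $G$, with $R$ solvable and $N$ perfect. Let $H$ be maximal among the subgroups of $G$ that do not contain $N$, and assume that $R\not\leq H$. Then $n:=[HN:H]$ lies in $Q$, and there is a subgroup $H'$ of $G$, not containing $N$, such that $[H'N:H']<n$ and
\[
q_w(G,H)\leq\frac{q_w(G,HN)}{n}+q_w(G,H').
\]
\end{sublemma}

\begin{proof}
The subgroup $H$ is maximal in $HN$, so $HN$ acts primitively on the $n$ cosets of $H$ in $HN$, and $R$ acts nontrivially. By (F3), this is an action by affine maps on a space $V=\mathbb{F}_p^e$. The image of $N$ is nontrivial and perfect, while $\AGL_1(p)$ and $\Sym(4)$ are solvable. Hence $n=p^e\in Q$.

Let $HN$ also act on $V$ through the linear parts of these maps, and let $K_v$ be the stabilizer of $v\in V$ in this linear action. Thus $K_0=HN$. The linear action of $N$ is nontrivial, since translations commute. By irreducibility, the normal subgroup $N$ fixes no nonzero vector. So for $v\neq0$ we have $N\not\leq K_v$, and $[K_vN:K_v]$, the length of the $N$-orbit of $v$, is less than $n$.

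The fixed points of an affine map, if there are any, form a coset of the fixed space of its linear part. Hence each element of $HN$ lies in at least as many of the $n$ groups $K_v$ as of the $n$ point stabilizers of the affine action. The latter are conjugates of $H$, so
\[
n\,q_w(G,H)\leq\sum_{v\in V}q_w(G,K_v)\leq q_w(G,HN)+n\max_{v\neq0}q_w(G,K_v).
\]
Take for $H'$ a group $K_v$, $v\neq0$, that attains the maximum.
\end{proof}

\subsection{Proofs of Theorems \ref{bsTheo}, \ref{larsenTheo} and \ref{transTheo}}\label{subsec4P3}

\begin{proof}[Proof of Theorem \ref{transTheo}]
By (\ref{pointEq}), it suffices to show that $c:=\lim_{k\to\infty}c_w(k)$ is zero. We use induction on the length of $w$, and may assume that $w$ is normalized. Thus $c_u(k)\to0$ for all $u\in U(w)$. (If $w$ has length $1$, then $U(w)$ is empty, and the argument below applies as it stands.)

Fix positive integers $k$ and $t$, and let $H\leq G$ with $\lambda(G/H_G)\geq k$. To bound $q_w(G,H)$, we may assume that $H_G=1$. Take $R$, $N$ and $\Delta$ from Lemma \ref{chiefLem}. Then $N\not\leq H$, and by part (2) of that lemma, every subgroup $J$ not containing $N$ satisfies
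\begin{equation}\label{blockEq}
q_w(G,JN)\leq c_w(k-n!),\qquad\text{where }n=[JN:J]\geq5.
\end{equation}

Enlarge $H$ to a subgroup that is maximal subject to not containing $N$. This does not decrease $q_w(G,H)$, and it does not increase $[HN:H]=[N:N\cap H]$. If the enlarged subgroup does not contain $R$, replace it by the subgroup $H'$ of Lemma \ref{affineLem}, and repeat. The indices $n\in Q$ at which that lemma is applied strictly decrease. So the process ends, at a subgroup $J$ that contains $R$ but not $N$, and each $n\in Q$ is used at most once. By (\ref{blockEq}), the original subgroup $H$ satisfies
\[
q_w(G,H)\leq\sum_{n\in Q}\frac{c_w(k-n!)}{n}+q_w(G,J).
\]

We bound $q_w(G,J)=q_w(G/R,J/R)$ by Lemma \ref{simpleLem}, applied with the normal subgroup $N/R$. If $[JN:J]\leq t$, the first term of that bound is at most $c_w(k-t!)/5$, by (\ref{blockEq}). Otherwise it is at most $1/t$. Taking the supremum over $(G,H)$, we obtain
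\[
c_w(k)\leq\sum_{n\in Q}\frac{c_w(k-n!)}{n}+\frac{c_w(k-t!)}{5}+\frac1t+4t^2\sum_{u\in U(w)}c_u(k-1)^{1/2}.
\]
Let $k\to\infty$ with $t$ fixed. The last term tends to $0$, so (\ref{sumEq}) and dominated convergence give
\[
c\leq\frac34\,c+\frac15\,c+\frac1t.
\]
Thus $c\leq20/t$ for every $t$, and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bsTheo} and \ref{larsenTheo}]
Let $w$ be a nontrivial word and $\rho\in(0,1]$, and take $k$ from Theorem \ref{transTheo} with $\epsilon=\rho$. If $\lambda(G)\geq k$, then the regular action of $G$, with $\alpha=1$ and $\beta=x$, gives $p_{w,G}(x)<\rho$ for all $x\in G$. Hence $w$ is NLB, with $f_w(\rho):=k$. This proves Theorem \ref{larsenTheo}, of which Theorem \ref{bsTheo} is a special case.
\end{proof}

\end{document}
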